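# Crossover lengths and energy thresholds of breathers on lattices with long range interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study breathers of Klein-Gordon lattices with interactions $1/r^s$, using the full equations of motion at fixed coupling. For the quartic chain we determine the distance $l_c$ at which exponential decay with a small rate $\nu$ turns into algebraic decay. Below the phonon band $l_c\sim(s-3)\nu^{-1}\ln(1/\nu)$ for $s>3$. Above the band the algebraic tail is exponentially weak, and $l_c\sim\pi^2/(2\nu^2)$ for every $s>1$. Both laws correct the existing estimate $s\nu^{-1}\ln(1/\nu)$. We then prove, in any dimension, the sharp criterion for an energy threshold obeyed by all nonresonant breathers, and find the energy of ground state breathers near the band edge. For the soft quartic chain with $s<3/2$ this energy does not diverge.

---

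Discrete breathers are time-periodic, spatially localized motions of translationally invariant nonlinear lattices. They are possible because the phonon band is bounded, so that all harmonics of an anharmonic oscillation can avoid it [1,2]. They survive when the interaction falls off only as $1/r^s$, and their amplitude is then bounded by the same power of the distance [3]. For such chains Flach [4], following work on nonlinear Schrödinger lattices [5], found two effects. The first is a crossover from exponential decay $e^{-\nu l}$ to algebraic decay. A balance of forces placed it at

$$\frac{\ln l_c}{l_c}=\frac{\nu}{s},\tag{1}$$

which gives $l_c\sim s\nu^{-1}\ln(1/\nu)$ when the frequency approaches the band and $\nu\to0$. The second is an energy threshold for $s<2$, inferred from bifurcations of plane waves as in the short range case [6,7].

The crossover has since been studied in a chain of magnets, again by means of (1) [8]. Rigorous results mostly concern the discrete nonlinear Schrödinger equation (DNLS). Weinstein [9] proved the threshold criterion for its ground states with nearest neighbour coupling. Choi [10] extended it to long range coupling in all dimensions, and showed that $r^{-s}$ is the sharp order of decay at fixed frequency. Jenkinson and Weinstein [11] constructed the small DNLS solitons below the band for $s>3/2$. For nearest neighbour Klein-Gordon lattices, small breathers have been obtained from DNLS solitons [12,13], and small solutions are known to disperse for sufficiently high powers of the nonlinearity [14].

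To our knowledge two questions have remained open. Where does the crossover actually lie? This calls for estimates uniform in both distance and frequency. And does the threshold criterion hold for the oscillator lattice itself, where a breather has infinitely many harmonics and need not minimize anything? We take them in this order.

We work on $\mathbb Z^d$ with

$$H=\sum_l\Big[\tfrac12P_l^2+V(X_l)\Big]+\frac C4\sum_{l\ne l'}\frac{(X_l-X_{l'})^2}{|l-l'|^s},\qquad C>0,\ s>d.\tag{2}$$

Except in Theorem 3, $V(z)=z^2/2-\kappa|z|^p/p$ with $p>2$. The potential is *soft* for $\kappa=1$ and *hard* for $\kappa=-1$. The chain computed in [4] is hard, with $d=1$ and $p=4$. The equation of motion is $\ddot X+V'(X)+LX=0$, where $L$ multiplies the Fourier transform by

$$E(q)=C\sum_{m\neq0}|m|^{-s}(1-\cos q\cdot m),\qquad q\in[-\pi,\pi]^d.$$

The phonon frequencies $\sqrt{1+E(q)}$ fill a band $[1,\Omega_*]$. A *breather* is a nonzero periodic solution $X=\sum_kx_ke^{ik\omega t}$ with values in $\ell^2$ which is nonresonant: $x_k=0$ whenever $1<|k|\omega<\Omega_*$.

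For sequences, $|u|_p$ is the $\ell^p$ norm and $\langle u,v\rangle$ the scalar product. For periodic functions, $\|X\|_p^p$ and $(X,Y)$ are the time averages of $|X(t)|_p^p$ and $\langle X,Y\rangle$. We put $p'=p/(p-1)$ and $\sigma=p/(p-2)$. The signs $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds with constants independent of the breather and its frequency, and $\sim$ means that the ratio tends to 1.

We first need the two band edges. At the lower edge put $\lambda_-=E$. For an upper bound use $1-\cos x\le\min(2,x^2)$. For a lower bound keep only the terms with $|m|\le1/|q|$ and use cubic symmetry. This gives the known estimate [10]

$$\lambda_-(q)\asymp|q|^{\alpha_-},\qquad \alpha_-=\min(s-d,2),\tag{3}$$

with an additional factor $\ln(2+1/|q|)$ when $s=d+2$.

For the upper edge insert $|m|^{-s}=\Gamma(s/2)^{-1}\int_0^\infty t^{s/2-1}e^{-t|m|^2}dt$. The lattice sum factorizes into theta functions. With $\gamma_n=e^{-(2n-1)t}$, Jacobi's triple product reads

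$$\sum_{m\in\mathbb Z}e^{-tm^2}\cos m(\pi+x)=\prod_{n\ge1}(1-e^{-2nt})\big[(1-\gamma_n)^2+4\gamma_n\sin^2(x/2)\big].$$

This is a power series in $\sin^2(x/2)$ with positive coefficients. Integrating term by term, with $\boldsymbol\pi=(\pi,\dots,\pi)$, we obtain

$$\lambda_+(q):=E(\boldsymbol\pi)-E(\boldsymbol\pi+q)=\sum_{j\in\mathbb N_0^d\setminus0}b_j\prod_{i=1}^d\sin^{2j_i}(q_i/2),\qquad b_j>0,\quad\sum_j b_j=E(\boldsymbol\pi).\tag{4}$$

Hence $\Omega_*^2=1+E(\boldsymbol\pi)$, and $\lambda_+\asymp|q|^{\alpha_+}$ with $\alpha_+=2$ for every $s$.

Let $(\lambda,\alpha)$ stand for $(\lambda_-,\alpha_-)$ in the soft case and for $(\lambda_+,2)$ in the hard case. In the hard case the proofs use the staggered variables $(-1)^{l_1+\dots+l_d}X_l$ unless stated otherwise. The equation of motion becomes $DX=N:=|X|^{p-2}X$, where $D$ acts on the $k$th harmonic by

$$D_k=\lambda+1-k^2\omega^2\ \ \text{(soft)},\qquad D_k=\lambda+k^2\omega^2-\Omega_*^2\ \ \text{(hard)}.\tag{5}$$

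We write $D_1=\epsilon+\lambda$. For small detuning $\epsilon>0$ we define $\nu>0$ by $\lambda(\nu,0,\dots,0)=\epsilon$.

The Hausdorff-Young and Hölder inequalities give, for all $\epsilon>0$,

$$|u|_p^2\le S(\epsilon)\langle u,(\epsilon+\lambda)u\rangle,\qquad S(\epsilon)^\sigma=\int\frac{d^dq}{(2\pi)^d}\,(\epsilon+\lambda)^{-\sigma}.\tag{6}$$

Splitting the integral at $|q|=\nu$ we find, as $\epsilon\to0$,

$$S\asymp\nu^{d/\sigma}/\epsilon\quad(\alpha\sigma>d),\qquad S\asymp1\quad(\alpha\sigma<d).\tag{7}$$

Next we construct breathers by the dual variational method [15]; see [16] for an earlier variational construction of hard breathers. Let $\omega>\Omega_*$ in the hard case. In the soft case assume $\Omega_*<3$ and let $\Omega_*/3<\omega<1$. Consider functions with odd harmonics only. Then $|D_k|\gtrsim k^2$ for $|k|\ge3$, uniformly as $\epsilon\to0$. The operator $K=D^{-1}$ satisfies

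$$\sup_t|Kf(t)|_2\le\Big(\sum_{k\ \rm odd}\sup_q|D_k|^{-1}\Big)\|f\|_{p'}.\tag{8}$$

Therefore $M=\sup\,(f,Kf)/\|f\|_{p'}^2$ is finite, and it is positive because $D_1>0$. Every nonzero solution in this class obeys $\|X\|_p^p=(N,KN)\le M\|X\|_p^{2p-2}$, that is, $\|X\|_p^{p-2}\ge1/M$. We call it a *ground state* if equality holds.

Ground states exist. Ekeland's principle [17] provides $f_n$ with $\|f_n\|_{p'}=1$ such that $Y_n=Kf_n/M$ satisfies $\|Y_n-|f_n|^{p'-2}f_n\|_p\to0$. Since $\|Y_n\|_p\to1$ and $\|Y_n\|_2$ is bounded, we can shift in space and time so that $Y_n$ stays away from zero at the origin. Along a subsequence $f_n$ converges weakly to some $f$. By (8), $Y_n\to Y=Kf/M\neq0$ pointwise and boundedly. Thus $f=|Y|^{p-2}Y$ and $\|Y\|_p\le1$, and $X=M^{-1/(p-2)}Y$ is a ground state.

In both cases of (7) we have $M\asymp S$. The upper bound follows from the dual form of (6) for $k=\pm1$ and from $|D_k|\gtrsim k^2$ otherwise. For the lower bound take $f=g\cos\omega t$, where $g$ is the indicator of a cube of side $1/\nu$ in the first case and of a single site in the second. Together with $D_kx_k=N_k$ this gives, for ground states,

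$$\|X\|_p^{p-2}\asymp\frac1S,\qquad\langle x_1,(\epsilon+\lambda)x_1\rangle\le\|X\|_p^p,\qquad|x_k|_2\lesssim\frac{\|X\|_p^{p-1}}{k^2}\quad(|k|\ge3).\tag{9}$$

We can now answer the first question.

**Theorem 1.** *Let $d=1$, $p=4$, $A=\sqrt{8\epsilon/3}$ and $y=\nu l$, and let $\epsilon\to0$. All error terms are uniform in $l$ and $t$.*

*(a) In the soft case let $s\ge3$, $\Omega_*<3$ and $\eta=C\nu^{s-1}/\epsilon$. After a shift in space and time every ground state satisfies*

$$X_l(t)=A\Big[\operatorname{sech}y+\frac{\pi\eta}{(1+|y|)^s}\Big]\big(\cos\omega t+o(1)\big).\tag{10}$$

*(b) In the hard case let $s>1$. Ground states can be chosen such that, for every $c<\pi^2/2$,*

$$X_l(t)=(-1)^lA\operatorname{sech}y\,\big(\cos\omega t+o(1)\big)+O(e^{-c/\nu}).\tag{11}$$

*Their tail amplitude $B=\lim_{|l|\to\infty}|l|^sx_1(l)$ exists, and for every $z>0$*

$$-\nu\ln|B|\to\frac{\pi^2}2,\qquad-\nu\ln\sup_{|l|\ge z/\nu^2}\sup_t|X_l(t)|\to\min\Big(z,\frac{\pi^2}2\Big).\tag{12}$$

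The two terms of (10) are equal at

$$\nu l_c=\ln\frac1\eta+s\ln\ln\frac1\eta+\ln\frac2\pi+o(1).$$

For $s>3$ we have $E\sim C\zeta(s-2)q^2$, so $\eta\sim\nu^{s-3}/\zeta(s-2)$. For $s=3$ we have $E\sim Cq^2\ln(1/|q|)$, so $\eta\sim1/\ln(1/\nu)$. In the hard case (12) shows that the exponential decay stops at $z=\pi^2/2$. Consequently

$$l_c\sim\begin{cases}(s-3)\,\nu^{-1}\ln(1/\nu)&\text{soft},\ s>3,\\ \nu^{-1}\ln\ln(1/\nu)&\text{soft},\ s=3,\\ \pi^2/(2\nu^2)&\text{hard},\ s>1.\end{cases}\tag{13}$$

None of these agrees with (1). A linear counterpart of (10) is the transition from heavy traffic to heavy tails in queueing theory [18]. The proof of the theorem has five steps.

*Step 1: the core.* Choose the origins so that $x_1(0)=\max_l|x_1(l)|$. Put

$$u=2x_1/A,\qquad n=2N_1/(A\epsilon),\qquad\mu_l=\sup_t|X_l|/A.$$

By (9), $\|X\|_4^4\asymp\epsilon^2/\nu$ and $\nu\langle u,(1+\lambda/\epsilon)u\rangle\lesssim1$. The Schwarz inequality in $q$ then gives $|u|_\infty\lesssim1$. Also $\sum_{|k|\ge3}|x_k|_2/A\lesssim\epsilon\nu^{-3/4}\to0$. It follows that

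$$|\mu|_\infty+\nu|\mu|_2^2\lesssim1,\qquad n=2|u|^2u+o(1),\qquad\frac{\nu\|X\|_4^4}{A^4}=\frac38\nu|u|_4^4+o(1).\tag{14}$$

In particular $u_0\gtrsim1$.

We have $\lambda(\nu\xi)/\epsilon\to\xi^2$, and $\lambda(\nu\xi)/\epsilon\gtrsim|\xi|^{3/2}$ for $1\le|\xi|\le\pi/\nu$. By dominated convergence the kernel of $\epsilon/D_1$ is $\frac\nu2(e^{-|y|}+o(1))$, uniformly. Since $\nu|n|_1\lesssim1$,

$$u_l=\frac\nu2\sum_je^{-\nu|l-j|}n_j+o(1).$$

The sum is a uniformly Lipschitz function of $y$. Any locally uniform limit $U$ lies in $L^2$, solves $U''=U-2|U|^2U$, and has $U(0)=\max|U|>0$. Hence $U=\operatorname{sech}y$.

To exclude further humps, test $M$ with $f=(\operatorname{sech}y\cos\omega t)^3$. One finds $(f,Kf)\sim3/(16\epsilon\nu)$ and $\|f\|_{4/3}^2\sim(2\nu)^{-3/2}$, so that

$$\|X\|_4^4=M^{-2}\le(1+o(1))\,A^4/(2\nu).$$

By (14), $\limsup\nu|u|_4^4\le4/3=\int\operatorname{sech}^4y\,dy$. The central hump exhausts this amount. By the Lipschitz property, $u$ and $\mu$ therefore converge to $\operatorname{sech}y$ uniformly on the whole chain. Since $|n|\lesssim\mu^3$ and $\nu|\mu|_2^2\lesssim1$, we also get $\nu|n-2\operatorname{sech}^3y|_1\to0$.

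*Step 2: the Fourier transform in the hard case.* Here $D>0$, and by duality ground states maximize $\|X\|_4^2/(X,DX)$. Replace every Fourier transform $\hat x_k(q)$ by its modulus, as in [19]. This preserves $(X,DX)$ and cannot decrease $\|X\|_4^4=\|X^2\|_2^2$. The result is a maximizer with the same normalization, hence a ground state. We choose this one. Its origins are those of Step 1.

The functions

$$F_k(\xi)=\frac{2\nu}{A}\sum_lx_k(l)e^{-i\nu\xi l}\ge0$$

are continuous on the circle $|\xi|\le\pi/\nu$ and satisfy

$$F_k=\frac{\epsilon}{6\pi^2D_k(\nu\xi)}\sum_{k_1+k_2+k_3=k}F_{k_1}*F_{k_2}*F_{k_3}.\tag{15}$$

By Step 1, $F_{\pm1}\to\pi\operatorname{sech}(\pi\xi/2)$ locally uniformly, and $F_k=O(\epsilon/k^2)$ for $|k|\ge3$. The sum $F=\sum_k F_k$ obeys

$$F\lesssim(1+\xi^2)^{-1},\qquad F\le c_0(1+\xi^2)^{-1}F*F*F.$$

We claim that for $0<\gamma<\pi/2<\gamma'$ and small $\nu$,

$$F(\xi)\lesssim e^{-\gamma|\xi|},\qquad F_1(\pi/\nu)\ge e^{-\gamma'\pi/\nu}.\tag{16}$$

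Upper bounds of this type, with an unspecified rate, were proved for DNLS in [11].

For the upper bound put $I(b)=\int e^{b|\xi|}F\,d\xi$ and $I_0=2\pi\int_{\mathbb R}e^{\gamma|\xi|}\operatorname{sech}(\pi\xi/2)\,d\xi$. Fix $\xi_0$ with $c_0\xi_0^{-2}(4I_0)^2\le1/4$. The weight is submultiplicative on the circle. Splitting at $|\xi|=\xi_0$ therefore gives, for small $\nu$,

$$I(b)\le2I_0+c_0\xi_0^{-2}I(b)^3,\qquad0\le b\le\gamma.$$

So $I(b)$ never equals $4I_0$. Since $I(0)\le2I_0$ by dominated convergence, continuity in $b$ yields $I(\gamma)<4I_0$. The same splitting now gives

$$\sup e^{\gamma|\xi|}F\le O(1)+\tfrac14\sup e^{\gamma|\xi|}F,$$

which is the upper bound.

For the lower bound we drop positive terms in (15). The function $G=\min(F_1,F_{-1})$ satisfies $G\ge c_1\xi^{-2}G*G*G$ for $1\le\xi\le\pi/\nu$. Fix $\Lambda\ge1$ with $c_1\Lambda^2\ge8$. For a large fixed $\xi_1$ and small $\nu$, local convergence gives $G\ge\Lambda e^{-\gamma'\xi}$ on $[\xi_1,6\xi_1]$.

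Suppose this bound holds on $[\xi_1,\xi-2\xi_1]$, where $6\xi_1\le\xi\le\pi/\nu$. The triples with sum $\xi$ and all entries at least $\xi_1$ fill a triangle of area $(\xi-3\xi_1)^2/2\ge\xi^2/8$. Thus

$$G(\xi)\ge\tfrac18c_1\Lambda^3e^{-\gamma'\xi}\ge\Lambda e^{-\gamma'\xi}.$$

Induction in steps of $2\xi_1$ reaches $\xi=\pi/\nu$ and proves (16).

*Step 3: a finite range Green's function.* We compare $\lambda$ with a trigonometric polynomial $\tilde\lambda$. In the soft case we cut off long jumps, a device familiar from random walks [20]. In the hard case we truncate (4):

$$\tilde\lambda=\lambda+C\sum_{|m|>1/\nu}\frac{\cos qm}{|m|^s}\ \ \text{(soft)},\qquad\tilde\lambda=\sum_{1\le j\le\nu^{-2}}b_j\sin^{2j}\frac q2\ \ \text{(hard)}.$$

Let $h=\eta+\nu$ in the soft case and $h=\nu^2$ in the hard case. In the strip $|\operatorname{Im}q|\le2\nu$ the following hold:

(i) $\operatorname{Re}\tilde\lambda(q)-\lambda(\operatorname{Re}q)\to0$ uniformly, and $\operatorname{Re}\tilde\lambda(q)\ge\frac12\lambda(\operatorname{Re}q)-O(\epsilon)$;

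(ii) $\tilde\lambda(\nu\xi)=\epsilon[\xi^2+O(h)]$ for bounded complex $\xi$.

In the soft case $\tilde\lambda$ equals $C\sum_{0<|m|\le1/\nu}|m|^{-s}(1-\cos qm)$ plus a constant of order $\nu^{s-1}$. Taylor expansion gives

$$\tilde\lambda(\nu\xi)=\tilde b\nu^2\xi^2+O(\nu^{s-1}+\nu^3),\qquad\tilde b=C\sum_{1\le m\le1/\nu}m^{2-s}.$$

Setting $\xi=1$ shows that $\tilde b\nu^2=\epsilon(1+O(h))$, which is (ii). Expanding $\cosh(m\operatorname{Im}q)$ gives $\operatorname{Re}\tilde\lambda(q)=\lambda(\operatorname{Re}q)+O(\epsilon)$, which implies (i).

In the hard case $|\sin(q/2)|^{2j}\le e^{j\nu^2}\le e$ for all retained terms. The uniform convergence in (i) thus follows from $\sum b_j<\infty$. Near zero, $\tilde\lambda=b_1q^2/4+O(|q|^4)$ uniformly in $\nu$. This gives (ii) and the rest of (i).

By (i), (ii) and Rouché's theorem, the only zeros of $\epsilon+\tilde\lambda$ in one period of the strip are two simple ones. By symmetry they are $\pm i\tilde\nu$, with $\tilde\nu=\nu(1+O(h))$ real. Shifting the contour to $|\operatorname{Im}q|=2\nu$, we find for the kernel of $\epsilon/(\epsilon+\tilde\lambda)$

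$$g_l=\frac\nu2(1+o(1))\,e^{-\tilde\nu|l|}+O(\nu e^{-2|y|}).\tag{17}$$

Let $\tilde D$ be $D$ with $\tilde\lambda$ in place of $\lambda$. By (i) and the same shift, $\epsilon/\tilde D_k$ has kernel $O(\epsilon k^{-2}e^{-2|y|})$ for $|k|\ge3$.

*Step 4: the profile.* We have $\tilde DX=X^3+R$ with $R=(\tilde\lambda-\lambda)X$. Put $\rho_l=\sup_t|R_l|/(A\epsilon)$. Step 3 gives

$$\mu\lesssim\nu e^{-\tilde\nu|\cdot|}*(\mu^3+\rho).\tag{18}$$

In the soft case $R=\epsilon\mathcal JX$, where $\mathcal J$ is convolution with $\eta\nu|y|^{-s}\mathbf 1_{|y|>1}$. So $\rho\le\mathcal J\mu$. Here we set $\tau=\eta(1+|y|)^{-s}$.

In the hard case $|\tilde\lambda-\lambda|\lesssim|\sin(q/2)|^{2/\nu^2}$. This is exponentially small in $\nu^{-2}$ outside any fixed neighbourhood of $q=\pm\pi$. Inside such a neighbourhood we use (16). Hence $\rho\le\tau:=e^{-c/\nu}$ for any fixed $0<c<\pi^2/2$ and small $\nu$.

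Fix a small $\delta>0$ and let $w=e^{-|y|/2}+\tau/\delta$. By Step 1, $\mu^3\le\delta\mu+c_\delta e^{-|y|/2}$. The convolution in (18) maps $w$ to $O(w)$, and in the soft case $\mathcal Jw\lesssim(\delta+\eta)w$. The constants in these two bounds do not depend on $\delta$. So for small $\delta$, and then small $\epsilon$, (18) takes the form $\mu\le c'_\delta w+\mathcal T\mu$. Here $\mathcal T$ is a positive linear operator with $\mathcal Tw\le w/2$ and $\mathcal T1\le1/2$. Since $\mu$ is bounded, iteration yields

$$\mu\lesssim e^{-|y|/2}+\tau,\qquad\mu^3\lesssim e^{-3|y|/2}+\tau^3,\qquad\rho\lesssim\tau.\tag{19}$$

The harmonics $|k|\ge3$ thus contribute $O(\epsilon/\nu)(e^{-3|y|/2}+\tau)$ to $X_l/A$, which is negligible.

For bounded $y$, (10) and (11) follow from Step 1. It remains to treat sequences with $\epsilon\to0$ and $y\to+\infty$, the other direction being the same. We have

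$$u=g*n+g*\big(2R_1/(A\epsilon)\big).$$

By (17), (19) and dominated convergence,

$$(g*n)_l=e^{-\tilde\nu l}\Big[\int e^{y'}\operatorname{sech}^3y'\,dy'+o(1)\Big]+o(\tau)=(2+o(1))\,e^{-\tilde\nu l}+o(\tau).$$

We may replace $\tilde\nu$ by $\nu$ here. For $y\le h^{-3/4}$ the two exponentials have ratio tending to 1, and for larger $y$ both are $o(\tau)$.

In the hard case the second term of $u$ is $O(\tau)$, which proves (11). In the soft case it equals $\mathcal Jv$ with $v=g*u$. We have $|v|\lesssim e^{-|y|/2}+\tau$ and $\nu\sum_jv_j\to\int\operatorname{sech}y\,dy=\pi$. By dominated convergence the sites $|j|\le l/2$ contribute $(\pi+o(1))\eta y^{-s}$ to $(\mathcal Jv)_l$. The other sites contribute $O(\eta)(e^{-y/4}+\eta y^{-s})=o(\tau)$. This proves (10).

*Step 5: the tail in the hard case.* Let $\|f\|_*=\sup(1+|l|)^s|f_l|$, the supremum including $t$ where relevant. Sequences with finite norm form a Banach algebra under convolution. By Jaffard's theorem [21], an element whose Fourier transform has no zero is invertible in this algebra.

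For $|k|\ge3$ this gives $\|D_k^{-1}\|_*\lesssim k^{-2}$, using a Neumann series for large $k$. For $k=\pm1$ take a smooth cutoff $\chi$ supported near $q=0$ and equal to 1 around it. Take also a smooth $\chi_1\ge0$ with $\chi_1(0)>0$, supported where $\chi=1$. Then

$$\frac1{\epsilon+\lambda}=\frac{\chi}{\epsilon+\lambda}+\frac{1-\chi}{\epsilon+\lambda+\chi_1}.$$

By (4) the first term is smooth, with derivatives bounded by powers of $1/\epsilon$. The second stays bounded in the algebra as $\epsilon\to0$. So $K$ is bounded by a power $\nu^{-c_2}$, both in the supremum norm and in $\|\cdot\|_*$.

Fix $z>\pi^2/2$ and split $X=X^{\rm in}+X^{\rm out}$ into the parts with $|l|<l_0=z/\nu^2$ and $|l|\ge l_0$. By (11), $\Theta=\sup|X^{\rm out}|$ is $O(e^{-c/\nu})$ for all $c<\pi^2/2$. Iteration of

$$X=K(X^{\rm in})^3+K\big[(X^{\rm out})^2X\big]$$

therefore converges in both norms, and $\|X\|_*$ is bounded by a power of $1/\nu$.

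We return to the unstaggered variables, in which $(1-\omega^2+L)x_1=-N_1$. At fixed $\epsilon$, let $\psi$ be any pointwise limit of translates to infinity of the bounded sequence $|l|^sx_1(l)$. In $\sum_{j\ne l}|l-j|^{-s}x_1(j)$, the terms with both $|j|>j_0$ and $|l-j|>j_0$ contribute $O(j_0^{1-s}|l|^{-s})$. Also $|l|^sN_1(l)\to0$. Hence

$$(1-\omega^2+L)\psi=C\sum_jx_1(j).$$

The inverse operator has a summable kernel, so the only bounded solution is the constant one. Thus $B$ exists and

$$B=\frac{C}{1-\omega^2}\sum_jx_1(j)=\frac{CA}{2\nu(1-\omega^2)}F_1(\pi/\nu).\tag{20}$$

With (16) this proves the first limit in (12).

The second limit follows from (11) when $z<\pi^2/2$. By monotonicity in $z$ it remains to bound $\Theta$ from below when $z>\pi^2/2$. The sequence $Q=(1-\omega^2+L)x_1^{\rm out}$ is $O(\Theta)$ everywhere. For $|l|\ge l_0$,

$$Q_l=C|l|^{-s}\Phi(1/l)-N_1(l),\qquad\Phi(x)=\sum_{|j|<l_0}(1-jx)^{-s}x_1(j),$$

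and $|N_1(l)|\le\Theta^2\|X\|_*|l|^{-s}\le\Theta|l|^{-s}$.

Fix $\delta>0$ and an integer $n_0\ge10/\delta$, and let $l_1=\lceil e^{\delta/\nu}\rceil$. On $|x|\le1/l_1$, the function $\Phi$ differs from its Taylor polynomial of degree $n_0-1$ by $O(e^{-9/\nu})$. At the points $x=1/(il_1)$, $i=1,\dots,n_0$, it is $O(l_1^s\Theta)$. Lagrange interpolation gives $|\Phi|\lesssim l_1^s\Theta+e^{-9/\nu}$ on the whole interval. The same bound then holds for $\|Q\|_*$, and

$$|B|\le\|x_1^{\rm out}\|_*\lesssim\nu^{-c_2}\big(e^{s\delta/\nu}\,\Theta+e^{-9/\nu}\big).$$

Since $9>\pi^2/2$ and $\delta$ is arbitrary, $\liminf\nu\ln\Theta\ge-\pi^2/2$. ∎

We come to the second question, with $d$ and $p$ again arbitrary. From here on nearest neighbour coupling is admitted as the case $s=\infty$, for which $\lambda_\pm=4C\sum_i\sin^2(q_i/2)$.

**Theorem 2.** *Let $\alpha=\min(s-d,2)$ for soft and $\alpha=2$ for hard potentials.*

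*(a) If $(p-2)d\ge2\alpha$, there is $H_0>0$ such that every breather, of any frequency and shape, has $H\ge H_0$.*

*(b) Let $\epsilon\to0$, with $\Omega_*<3$ in the soft case. If $d<\alpha\sigma$, ground states have*

$$H\asymp\epsilon^{2/(p-2)}\nu^{-d}.\tag{21}$$

*In particular, breathers of arbitrarily small energy exist if $(p-2)d<2\alpha$.*

*(c) In the same limit, if $d>\alpha\max(2,\sigma)$, ground states have $H\asymp1$ and $\sup|X|\asymp1$.*

To prove (a) we use a discrete Gagliardo-Nirenberg inequality, as was done for DNLS in [9,10]. For $p=2+2\alpha/d$, the bound $\lambda\gtrsim|q|^\alpha$ gives $S(\epsilon)\lesssim\epsilon^{2/p-1}$ for all $\epsilon>0$. Choosing $\epsilon=\langle u,\lambda u\rangle/|u|_2^2$ in (6) we get

$$|u|_p^p\lesssim|u|_2^{p-2}\langle u,\lambda u\rangle.\tag{22}$$

This extends to all larger $p$ because $|u|_\infty\le|u|_2$.

The new difficulty is that $D$ is indefinite and that the period may be arbitrarily long. Let $a=\sup_t|X(t)|_2$. Let $Y$ consist of the harmonics of $X$ with $|k|\omega\le1$ in the soft case, and of those with $|k|\omega\ge\Omega_*$ in the hard case. No harmonic lies inside the band, so $Y$ is obtained from $X$ by a fixed smooth frequency filter. Such a filter is a convolution in time with a finite measure. Hence $\sup_t|Y(t)|_2\lesssim a$, whatever the period.

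By (5), $D_k\ge\lambda$ on the harmonics of $Y$, and $D_k\le0$ on the other harmonics of $X$. Therefore

$$\|X\|_p^p=(X,DX)\le(Y,DY)=(Y,N)\le\|Y\|_p\|X\|_p^{p-1}.$$

It follows that $\|X\|_p\le\|Y\|_p$. With (22),

$$0<(Y,DY)\le\|Y\|_p^p\lesssim a^{p-2}(Y,DY),$$

so $a\gtrsim1$. In the hard case $H\ge a^2/2$, and (a) follows.

For the soft case we use the virial identity $\|\dot X\|_2^2+\kappa\|X\|_p^p=(X,(1+L)X)$. With $\theta=\frac12-\frac1p$ it gives

$$H=\|\dot X\|_2^2+\kappa\theta\|X\|_p^p,\tag{23}$$

and for $\kappa=1$ also $H\ge\theta\|X\|_2^2$. Moreover $H\ge\frac12|X(t)|_2^2-\frac1p|X(t)|_2^p$ at all times. If $H<\theta$, the first bound shows that $|X(t)|_2<1$ at some time, and the second that $|X(t)|_2$ never equals 1. Then $a<1$ and $H\ge\theta a^2$. This proves (a).

In (b) and (c) the norm $\|X\|_p$ is bounded, so (9) and (23) give

$$H=2\omega^2|x_1|_2^2+O(\|X\|_p^p).\tag{24}$$

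In (b) we have $\|X\|_p^p\asymp\epsilon^\sigma\nu^{-d}\to0$. By (9), $\epsilon|x_1|_2^2\le\|X\|_p^p$ and $|x_1|_p\gtrsim\|X\|_p$. To bound $|x_1|_2$ from below, apply (6) with $\Lambda\epsilon$ in place of $\epsilon$:

$$S(\epsilon)\|X\|_p^p\lesssim|x_1|_p^2\le S(\Lambda\epsilon)\big(\Lambda\epsilon|x_1|_2^2+\|X\|_p^p\big).$$

By (7), $\limsup_{\epsilon\to0}S(\Lambda\epsilon)/S(\epsilon)\lesssim\Lambda^{d/(\alpha\sigma)-1}$. For a large fixed $\Lambda$ the last term can thus be absorbed on the left. Hence $\epsilon|x_1|_2^2\asymp\|X\|_p^p$, and (24) gives (21). If $(p-2)d<2\alpha$, then $d<\alpha\sigma$, and (21) tends to zero by (3) and (4).

In (c) we have $\|X\|_p\asymp1$. Choose $b$ with $\max(2,\sigma)<b<d/\alpha$, so that $1/(\epsilon+\lambda)$ is bounded in $L^b$. Suppose $|x_1|_\beta\lesssim1$ for some $\beta\in[2,p]$, as is true for $\beta=p$. By (9), $N_1$ is then bounded in $\ell^\gamma$ with $1/\gamma=\min(1,(p-1)/\beta)$. Applying the Hausdorff-Young and Hölder inequalities to $\hat x_1=\hat N_1/(\epsilon+\lambda)$, we bound $x_1$ in $\ell^{\tilde\beta}$, where

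$$\frac1{\tilde\beta}=\min\Big(\frac12,\frac1\gamma-\frac1b\Big)\ge\min\Big(\frac12,\frac1\beta+\frac1\sigma-\frac1b\Big).$$

After finitely many steps $|x_1|_2\lesssim1$, so $H\lesssim1$. Part (a) gives $H\gtrsim1$. Finally $\sup|X|\lesssim1$ by (9), while $\|X\|_p^p\le\sup|X|^{p-2}\|X\|_2^2$ bounds the amplitude from below. ∎

Thresholds also hold for generic potentials, which contain a cubic term.

**Theorem 3.** *Let $V\in C^2$ satisfy $V'(z)=z+v_3z^2+O(|z|^3)$ near zero and $V(z)\gtrsim\min(z^2,1)$. If $d\ge2$, the energies of all breathers have a positive lower bound, for every $d<s\le\infty$. If $d=1$ and $1<s\le2$, then for each $\delta>0$ the same holds for the breathers with no harmonic in $[\Omega_*,\Omega_*+\delta]$.*

Since $H\gtrsim\min(a^2,1)$, it suffices to exclude small $a$. In unstaggered variables the equation is $\mathcal DX=-v_3X^2+O(|X|^3)$, with $\mathcal D=\partial_t^2+1+L$.

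Take smooth even cutoffs $0\le\chi_\pm\le1$ in frequency and wave vector. Let $\chi_-=1$ near $(\pm1,0)$ and $\chi_+=1$ near $(\pm\Omega_*,\boldsymbol\pi)$, with small supports. Put

$$U_\pm=\chi_\pm X,\qquad U=U_-+U_+,\qquad Z=X-U.$$

In the case $d=1$ we arrange that $U_+=0$. The cutoffs have integrable kernels, so they are bounded in $\|\cdot\|_4$ and in $\sup_t|\cdot|_2$ independently of the period.

By nonresonance, $|\mathcal D|\gtrsim1$ on the Fourier support of $Z$. Hence $\|Z\|_2\lesssim\|X\|_4^2$ and $\|Z\|_4^4\lesssim a^2\|X\|_4^4$.

No three band edge modes add up to zero. Indeed, the wave vectors cancel only if none or two of the modes come from the upper edge, and the frequency sums $\pm1\pm1\pm1$ and $\pm\Omega_*\pm\Omega_*\pm1$ do not vanish. For small supports it follows that $(U_\pm,U^2)=0$. Writing $X^2=U^2+Z(X+U)$, we obtain from Hölder's inequality

$$|(U_\pm,\mathcal DX)|\lesssim\|X\|_4^4.$$

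On the Fourier support of $U_\pm$ the symbol of $\mathcal D$ has one sign. Its modulus is at least $\lambda_-(q)$ for $U_-$ and at least $\lambda_+(q-\boldsymbol\pi)$ for $U_+$. Using $\chi_\pm^2\le\chi_\pm$ and (22) with $p=4$, which holds for $d\ge\alpha_\pm$, we get

$$\|U_\pm\|_4^4\lesssim a^2|(U_\pm,\mathcal DX)|\lesssim a^2\|X\|_4^4.$$

Adding the three parts gives $\|X\|_4^4\lesssim a^2\|X\|_4^4$, so $a\gtrsim1$. ∎

We close by comparing these results with the earlier picture. First, the crossover length near the band depends on which edge is approached. By (20) the algebraic tail is driven by the sum of all amplitudes, whereas (1) accounts only for the central one. Below the band this sum is coherent and the response to it is nearly resonant, so the tail appears earlier than (1) predicts. Above the band the amplitudes alternate and cancel up to a remainder $e^{-(\pi^2/2+o(1))/\nu}$. The tail then appears much later, at a distance whose leading order, in terms of $\nu$, does not involve $s$. The numerical tests in [4] were made at $\nu\approx4.3$, far from the band, and do not conflict with (13).

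Secondly, for power law potentials the threshold criterion of [4,6] holds for the full Klein-Gordon dynamics. The borderline case, which is $s=2$ for the soft quartic chain, has a threshold. For $d\ge2$ a threshold exists for every potential admitted in Theorem 3, with or without long range interaction.

Third, for the soft quartic chain (21) gives $H\asymp\nu^{s-2}$ when $3/2<s<3$. This proves the scaling suggested in [4], with the breather width $1/\nu$ in place of the system size. For $1<s<3/2$ that scaling fails for ground states, whose amplitude and energy both stay of order one up to the band edge. The value $3/2$ is also where the continuum soliton ceases to exist [11]. At $s=3$ and $p=6$ the soft chain has $H\asymp\sqrt{\ln(1/\epsilon)}$, although the corresponding short range energy stays bounded.

We have not treated harmonics inside the band, anharmonic interactions or acoustic spectra. For the soft quartic chain, the profile at $s<3$ and the band edge energy at $s=3/2$ are also not covered.

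**References**

[1] R. S. MacKay and S. Aubry, *Nonlinearity* 7, 1623 (1994).

[2] S. Flach and A. V. Gorbach, *Phys. Rep.* 467, 1 (2008).

[3] C. Baesens and R. S. MacKay, *Helv. Phys. Acta* 72, 23 (1999).

[4] S. Flach, *Phys. Rev. E* 58, R4116 (1998); arXiv:cond-mat/9809387.

[5] Yu. B. Gaididei, S. F. Mingaleev, P. L. Christiansen and K. Ø. Rasmussen, *Phys. Rev. E* 55, 6141 (1997).

[6] S. Flach, K. Kladko and R. S. MacKay, *Phys. Rev. Lett.* 78, 1207 (1997).

[7] M. Kastner, *Nonlinearity* 17, 1923 (2004); arXiv:nlin/0401038.

[8] M. Molerón, C. Chong, A. J. Martínez, M. A. Porter, P. G. Kevrekidis and C. Daraio, *New J. Phys.* 21, 063032 (2019); arXiv:1801.09560.

[9] M. I. Weinstein, *Nonlinearity* 12, 673 (1999).

[10] B. Choi, arXiv:2408.11177.

[11] M. Jenkinson and M. I. Weinstein, *Commun. Math. Phys.* 351, 45 (2017); arXiv:1601.04598.

[12] D. Bambusi, S. Paleari and T. Penati, *Appl. Anal.* 89, 1313 (2010); arXiv:0909.3467.

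[13] D. E. Pelinovsky, T. Penati and S. Paleari, arXiv:1905.11647.

[14] A. Stefanov and P. G. Kevrekidis, *Nonlinearity* 18, 1841 (2005).

[15] F. H. Clarke and I. Ekeland, *Commun. Pure Appl. Math.* 33, 103 (1980).

[16] S. Aubry, G. Kopidakis and V. Kadelburg, *Discrete Contin. Dyn. Syst. B* 1, 271 (2001).

[17] I. Ekeland, *J. Math. Anal. Appl.* 47, 324 (1974).

[18] M. Olvera-Cravioto, J. Blanchet and P. Glynn, *Ann. Appl. Probab.* 21, 645 (2011); arXiv:1009.5426.

[19] E. Lenzmann and J. Sok, *Int. Math. Res. Not.* 2021, 7040.

[20] D. Denisov and J. Kugler, arXiv:1403.7325.

[21] S. Jaffard, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 7, 461 (1990).
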